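\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\Mbar}{\overline M}

\title{Tropical degenerations and the Gromov--Witten classes of Mori fibre threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Levine and Pandharipande speculated that the Gromov--Witten classes of every smooth projective variety lie in the tautological cohomology of the moduli space of curves. We prove this for all smooth Fano threefolds, as expected by Maulik and Ranganathan. We also prove it for all smooth del Pezzo fibrations over $\PP^1$, all smooth conic bundles over $\PP^2$, and every smooth projective threefold birational to one of these. The fibrations are not assumed to be general, or to be cut out by nef divisors. The main tool is a tropical criterion in which unimodular simplices are replaced by polytopes of lattice width one. The speculation for arbitrary targets remains open.
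\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Main results}
Let $X$ be a smooth complex projective variety. Its Gromov--Witten classes are
\[
st_\star\big(ev^\star(\gamma)\cap[\Mbar_{g,n}(X,\beta)]^{vir}\big)\in H^\star(\Mbar_{g,n};\QQ),
\qquad \gamma\in H^\star(X^n;\QQ),\quad 2g-2+n>0,
\]
where $st$ is the stabilization morphism. Curve classes $\beta$ are taken modulo torsion throughout. We call $X$ \emph{tautological} if all of these classes lie in the tautological ring. The insertion $\gamma$ is arbitrary, so odd and primitive classes are included.

By a \emph{smooth Mori fibre space} we mean a smooth projective threefold with a $K$-negative extremal contraction to a variety of smaller dimension. If it is rationally connected of Picard number at most two, then it is a Fano threefold, a del Pezzo fibration over $\PP^1$, or a conic bundle over $\PP^2$ \cite{Mori}. There are infinitely many deformation types.

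\begin{theorem}\label{thm:main}
Every rationally connected smooth Mori fibre space of Picard number at most two is tautological. So is every smooth projective threefold birational to one.
\end{theorem}

For Fano threefolds the bound on the Picard number can be removed.

\begin{theorem}\label{thm:fano}
Every smooth Fano threefold is tautological.
\end{theorem}

Both results rest on a criterion for hypersurfaces in tori. A lattice polytope has \emph{width one} if some integral affine function maps it onto $[0,1]$.

\begin{theorem}\label{thm:width}
Let $P\subset\RR^N$ be a lattice polytope of dimension $N$, and let $X$ be a smooth projective model of a nondegenerate hypersurface in $(\CC^*)^N$ with Newton polytope $P$. Then $X$ is tautological in each of the following cases.
\begin{enumerate}[(i)]
\item $N\leq 3$.
\item $N=4$, and $P$ has a regular lattice subdivision whose maximal cells have width one.
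\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:weighted}
Let $Y$ be a general hypersurface of any degree in $\PP(1,1,a,b,c)$. Every smooth projective model of $Y$ is tautological.
\end{corollary}

\subsection{Context and motivation}
Cavalieri, Markwig and Ranganathan \cite{CMR} realized the space of genus $0$ relative stable maps to $\PP^1$ as a tropical compactification. They proposed higher genus and higher dimensional targets as the next cases to study. In higher genus, the classes on $\Mbar_{g,n}$ that have a combinatorial description by decorated graphs are the tautological ones. One would therefore like to know for which targets the Gromov--Witten classes are of this kind.

\subsubsection{Earlier work}
Relative maps to $\PP^1$ give tautological classes \cite{FP}. Toric varieties and homogeneous spaces \cite{GP}, curves \cite{Jan}, and complete intersections in projective space \cite{ABPZ} are tautological. The speculation that every $X$ is tautological goes back to Levine and Pandharipande \cite{LP}.

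The closest earlier work is that of Maulik and Ranganathan \cite{MR}. They prove that the general fibre of a normal crossings degeneration is tautological if the strata of a special fibre are. They deduce the speculation for toric complete intersections whose Newton polytopes are \emph{breakable}, meaning that they have regular unimodular triangulations. They also state the expectation that their theorem covers all Fano threefolds, and leave this to future work.

Their degeneration theorem is our main input from Gromov--Witten theory, and what we add is geometric. Two difficulties arise for Mori fibre spaces. The equations of a del Pezzo fibration need not be nef, and we do not know that their Newton polytopes are breakable. A conic bundle lives in the projectivization of a vector bundle that need not split, so it comes with no toric presentation at all.

\subsubsection{Sources of the method}
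Degenerations to pieces of width one were used by Nicaise and Ottem \cite{NO} to study stable rationality. We combine them with White's theorem on empty tetrahedra \cite{Whi}. For conic bundles we remove obstructions to deformations by a birational modification. This idea is due to de Jong \cite{dJ}, and was applied to conic bundles by Hassett, Kresch and Tschinkel \cite{HKT}. We give a direct version for quadratic forms, modelled on Kneser's neighbouring lattices, which allows double lines among the fibres.

\subsection{Future directions}
These results fall well short of the full speculation, even for threefolds. We do not treat conic bundles over arbitrary surfaces, or arbitrary singular Mori fibre spaces. The method needs some birational model of the target to move in a family, so it says nothing about rigid varieties such as fake projective planes. All of our statements are in cohomology, and we prove nothing in the Chow ring.

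\section{Preliminaries}\label{sec:prelim}

We use the following known facts.
\begin{enumerate}[(T1)]
\item Being tautological is invariant under smooth projective deformation.
\item Curves \cite{Jan}, projective spaces \cite{GP}, and smooth complete intersections in projective space \cite{ABPZ} are tautological.
\item Products of tautological varieties, and projective bundles over them, are tautological. If $X$ and a smooth subvariety $C\subset X$ are tautological, so is $Bl_CX$. See \cite{Beh,Fan,HLR} and \cite[Section 0.2]{MR}. We need bundles only over curves, and blowups only along points and curves.
\item \cite[Theorem C]{MR} Let $\mathcal X\to B$ be a flat morphism from a smooth projective variety to a smooth projective curve, whose singular fibres are simple normal crossings divisors. If the strata of one singular fibre are tautological, then so are the smooth fibres.
\end{enumerate}

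To apply (T4), it is enough to have a projective family that is semistable near one point $0\in B$. Indeed, we may perform semistable reduction \cite{KKMS} at the other bad points, using a base change that is unramified over $0$. The fibres may be disconnected, since the Stein factorization is unramified over $0$.

\begin{proposition}\label{prop:birational}
For smooth projective varieties of dimension at most three, being tautological is a birational invariant.
\end{proposition}

\begin{proof}
By weak factorization \cite{AKMW}, it suffices to compare $X$ with $Bl_CX$, where $C$ is a point or a smooth curve. If $X$ is tautological, so is $Bl_CX$, by (T2) and (T3). For the converse, consider $Bl_{C\times 0}(X\times\PP^1)\to\PP^1$. The strata of the fibre over $0$ are $Bl_CX$ and two projective bundles over $C$, so (T4) applies.
\end{proof}

We may now call any variety of dimension at most three, possibly open or reducible, tautological if its components have tautological smooth projective models. The empty variety is tautological.

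\begin{definition}
A variety is \emph{elementary} if each of its components is a point or is birational to $C\times\PP^k$, for a curve $C$ and some $k\geq0$.
\end{definition}

\begin{lemma}\label{lem:elementary}
Suppose that $Z\times(\CC^*)^j$ is elementary of dimension at most three. Then $Z$ is tautological.
\end{lemma}

\begin{proof}
Elementary varieties of dimension at most three are tautological by (T2), (T3) and Proposition~\ref{prop:birational}. It remains to treat the case in which $Z$ is an irreducible surface and $j=1$. There is then a dominant rational map $C\times\PP^2\dashrightarrow Z$. It cannot contract the general plane to a point. Hence $Z$ is uniruled, and a uniruled surface is elementary.
\end{proof}

A variety fibred in quadrics over a curve is elementary. To see this, note that by Tsen's theorem a quadric of rank at least three over the function field of a curve has a smooth rational point, and is therefore rational. A quadric of smaller rank is supported on linear spaces defined over an extension of degree at most two.

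\section{Tropical degenerations}\label{sec:tropical}

\subsection{General systems and their initial forms}
Let $T$ be a torus with character lattice $M$, and let $A=(A_1,\ldots,A_r)$ be a tuple of nonempty finite subsets of $M$. Choose Laurent polynomials
\[
f_i=\sum_{m\in A_i}c_{i,m}x^m
\]
with general coefficients, and let $Z(A)\subset T$ be their zero locus. By Bertini's theorem, $Z(A)$ is empty or smooth of codimension $r$. The same holds if each $f_i$ is truncated to a nonempty subset of $A_i$.

Let $M_A\subset M$ be the saturation of the lattice spanned by the differences of elements in a common $A_i$. After division by monomials, the equations define a subvariety $Z^\circ(A)$ of the torus with character lattice $M_A$. The variety $Z(A)$ is the product of $Z^\circ(A)$ with a torus.

A system is \emph{nondegenerate} if all of its initial systems, including the system itself, cut out their zero loci in $T$ transversely. General systems are nondegenerate. Fix a smooth projective toric variety whose fan refines the normal fans of the Newton polytopes. The closure of the zero locus of a nondegenerate system is then smooth and transverse to all torus orbits \cite{Kho}. This is a sch\"on compactification, in the language of \cite{Tev}. The nondegenerate systems with given Newton polytopes form a connected family. By (T1), whether the closure is tautological depends only on these polytopes.

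Given functions $\nu_i:A_i\to\ZZ$ and a weight $w\in Hom(M,\RR)$, put
\[
A_i^w=\{m\in A_i:\ \nu_i(m)+\langle w,m\rangle\text{ is minimal}\},\qquad A^w=(A_1^w,\ldots,A_r^w).
\]

\begin{proposition}\label{prop:tropical}
Suppose that $\dim T-r\leq3$. If $Z^\circ(A^w)$ is tautological for every $w$, then $Z(A)$ is tautological.
\end{proposition}

\begin{proof}
Consider the system
\[
\sum_{m\in A_i}c_{i,m}\,\varepsilon^{\nu_i(m)}x^m=0,\qquad i=1,\ldots,r,
\]
in $T\times\CC^*$. It has general coefficients. Choose a smooth projective toric compactification of $T\times\CC^*$ on which $\varepsilon$ is a morphism to $\PP^1$, and whose fan refines the normal fans of this system. Now apply semistable reduction at $\varepsilon=0$ \cite{KKMS}. It consists of a base change $\varepsilon=\tau^k$ and a projective toric subdivision. The base change multiplies each $\nu_i$ by $k$, and does not change the collection of tuples $A^w$. We may therefore assume that the ambient family is semistable near $0$.

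Let $\mathcal X$ be the closure of the zero locus. It is transverse to the torus orbits, so it too is semistable near $0$. Its general fibre compactifies a general $Z(A)$.

The strata of $\mathcal X_0$ are the closures of the components of $\mathcal X\cap O_\sigma$, where $O_\sigma$ is the orbit of a cone $\sigma$ generated by vectors of height one. Choose $(w,1)$ in the relative interior of $\sigma$. Then $\mathcal X\cap O_\sigma$ is the quotient of $Z(A^w)$ by the subtorus of $T$ whose cocharacters lie in the span of $\sigma$. These cocharacters vanish on $M_{A^w}$. Thus $\mathcal X\cap O_\sigma$ is the product of $Z^\circ(A^w)$ with a torus. By (T3) and Proposition~\ref{prop:birational}, every stratum is tautological. We conclude by (T4), or by (T1) if $\mathcal X_0$ is smooth.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:width}}
A general hypersurface whose Newton polytope has width one is rational. In suitable monomial coordinates its equation is $g+yh=0$, where $g$ and $h$ are nonzero, coprime and independent of $y$. It is therefore birational to the graph of $-g/h$.

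We may take $A=P\cap\ZZ^N$ and general coefficients. There is nothing to prove if $N\leq2$. If $N=3$, choose $\nu$ inducing a regular triangulation in which every element of $A$ is a vertex. The tetrahedra contain no lattice points other than their vertices. White's theorem \cite{Whi} states that every such tetrahedron has width one. Thus each $Z^\circ(A^w)$ is a rational surface or has dimension at most one. Proposition~\ref{prop:tropical} proves (i).

For (ii), let $\nu$ be the restriction to $A$ of a convex piecewise linear function defining the subdivision, scaled to take integer values. Each $A^w$ is the set of lattice points of a cell. If the cell is maximal, then $Z^\circ(A^w)$ is rational. Otherwise it is tautological by (i). Proposition~\ref{prop:tropical} applies again.\qed

\subsection{Prisms}
The following case of Theorem~\ref{thm:width} is the one we use most often.

\begin{proposition}\label{prop:prism}
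Let $S\subset\ZZ^3$ be a nonempty finite set, and let $\ell:\ZZ^3\to\ZZ$ be an affine function that is nonnegative on $S$. For general polynomials $c_m(t)$ of degree $\ell(m)$, the hypersurface
\[
\sum_{m\in S}c_m(t)\,x^m=0
\]
in $(\CC^*)^4$ is tautological.
\end{proposition}

\begin{proof}
For a lattice polytope $F\subset conv(S)$, put
\[
\widehat F=\{(m,s):\ m\in F,\ 0\leq s\leq\ell(m)\}.
\]
This is a lattice polytope, and the Newton polytope of the equation is $\widehat{conv(S)}$. If its dimension is at most three, we use Theorem~\ref{thm:width}(i) and (T3). Otherwise, choose a regular triangulation of $conv(S)$ in which every lattice point is a vertex. As $F$ runs over its tetrahedra, the polytopes $\widehat F$ form a regular lattice subdivision. Each $F$ has width one by White's theorem, and hence so does $\widehat F$.
\end{proof}

\begin{example}
Let $S=\{(0,0,0),(1,0,0),(0,1,0),(1,1,k)\}$ with $k\geq2$, and let $\ell$ be positive on $S$. The Newton polytope has a face that is an empty tetrahedron of normalized volume $k$. It is therefore not breakable, although Proposition~\ref{prop:prism} applies.
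\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:weighted}]
Let $d$ be the degree. Set the first coordinate equal to $1$ and call the second one $t$. Apply Proposition~\ref{prop:prism} with $\ell(m)=d-am_1-bm_2-cm_3$.
\end{proof}

\section{Del Pezzo fibrations}\label{sec:dp}

\subsection{Pairs of quadrics}
Fix $n\in\{3,4\}$, and integers $e_0\geq\cdots\geq e_n$ and $a_1\geq a_2$. For $k=1,2$, let
\[
Q_k=\sum_{0\leq i\leq j\leq n}c_{k,ij}(t)\,x_ix_j,
\]
where $c_{k,ij}$ is a general polynomial of degree $e_i+e_j+a_k$. It is zero when this number is negative. We assume that $Q_2\neq0$. Note that every monomial $x_ix_j$ occurring in $Q_2$ also occurs in $Q_1$.

Let $Z$ be the zero locus of $Q_1$ and $Q_2$ in the dense torus of $\PP^1\times\PP^n$, and let $Y\subset\PP^n_{\CC(t)}$ be the scheme defined by the same equations.

\begin{proposition}\label{prop:quadrics}
If $n=3$, then $Z$ is tautological. If $n=4$ and $Y$ is a smooth complete intersection, then $Z$ is tautological.
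\end{proposition}

\begin{proof}
Suppose first that $n=3$ and that $Y$ is not a smooth complete intersection. We claim that every one-dimensional geometric component of $Y$ is rational. If the quadrics have a common factor, such a component is a line. Otherwise $Y$ has degree four and arithmetic genus one, and contains no plane curve of degree at least three. A component of positive geometric genus would be all of $Y$, and $Y$ would be smooth. This proves the claim. The components of $Z$ that lie over a single value of $t$ are open in planes or quadrics. So $Z$ is elementary.

From now on $Y$ is a smooth complete intersection. We treat $n=3$ first and then $n=4$, by the same argument.

\smallskip
\noindent\emph{Choice of a variable.} There is a variable $y$ such that $Q_1$ contains all quadratic monomials divisible by $y$, and $Q_2$ contains all or none of them. If $x_0x_n$ occurs in $Q_2$, take $y=x_0$. If it does not, then $Q_2$ is independent of $x_n$. In that case $x_n^2$ occurs in $Q_1$, because otherwise $[0:\cdots:0:1]$ would be a singular point of $Y$. Then every monomial occurs in $Q_1$, and we take $y=x_n$.

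Write $Q_k=c_ky^2+yL_k+B_k$, where $L_k$ and $B_k$ are independent of $y$. We apply Proposition~\ref{prop:tropical} to the degeneration
\[
\varepsilon^3c_1y^2+\varepsilon\, yL_1+B_1=0,\qquad
\varepsilon^3c_2y^2+yL_2+B_2=0.
\]

\smallskip
\noindent\emph{The initial forms.} Give $t$ weight $u$ and $x_i$ weight $w_i$, and put $v_i=w_i+\min(u,0)e_i$. The least weight of a term of $c_{k,ij}(t)x_ix_j$ is $v_i+v_j+\min(u,0)a_k$. The last summand is constant in each equation, so we drop it.

Let $v_y$ be the value of $v_i$ for the variable $y$, and let $\mu$ be the minimum of the other $v_i$. Let $b_k$ be the least weight in $B_k$, with $b_k=\infty$ if $B_k=0$. Then
\[
2\mu\leq b_1\leq b_2.
\]
The least weights of the three summands in the two equations, when they are present, are
\[
(2v_y+3,\ \ v_y+\mu+1,\ \ b_1)\qquad\text{and}\qquad(2v_y+3,\ \ v_y+\mu,\ \ b_2).
\]
If $2v_y+3=b_k$, then $v_y+\mu+1\leq b_k-\frac12$. So no initial form contains both $y^2$ and a term of $B_k$. Each initial form therefore has one of three types:
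\begin{enumerate}[(a)]
\item $y$ times a linear form;
\item $yL'+B'$, with $L'$ and $B'$ nonzero and independent of $y$;
\item a quadratic form independent of $y$.
\end{enumerate}
They cannot both have type (b), since that would give $b_1=v_y+\mu+1>v_y+\mu=b_2$.

\smallskip
\noindent\emph{The initial varieties.} If one form has type (a), the initial variety is cut out by a linear form and a quadratic form. Its components are fibred in quadrics or linear spaces over the $t$-line, or are quadrics or linear spaces in a single fibre. It is elementary.

Suppose that the forms are $yL'+B'$ and $B''$, of types (b) and (c). The coefficients are general, so the locus $L'=B'=B''=0$ is empty or has codimension three. It contains no component of the initial variety. Eliminating $y$, we see that the initial variety is birational to the hypersurface $B''=0$ in the remaining variables. It is again elementary. In both of these cases Lemma~\ref{lem:elementary} applies.

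Finally, suppose that both forms have type (c). They are initial forms of $(B_1,B_2)$ on the dense torus of $\PP^1\times\PP^{n-1}$. If $n=3$, then $Z^\circ(A^w)$ has dimension at most one. The same holds if $n=4$ and the weight induced on this torus is nonzero. If $n=4$ and this weight is zero, the initial system is $(B_1,B_2)$ itself. This is a system of the kind already treated for $n=3$, so $Z^\circ(A^w)$ is tautological in this case as well.
\end{proof}

\subsection{Fibrations of arbitrary degree}

\begin{theorem}\label{thm:dp}
Let $X\to\PP^1$ be a smooth Mori fibre space. Then $X$ is tautological.
\end{theorem}

\begin{proof}
Let $d$ be the degree of the generic fibre, which is a del Pezzo surface over $\CC(t)$. If $d\geq5$, then $X$ is rational \cite{IP}. For $d\leq4$, the relative anticanonical algebra gives the following descriptions \cite{Mori,Fuj}.
\begin{itemize}
\item If $d=4$, then $X$ is a family of complete intersections of two quadrics in a $\PP^4$-bundle.
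\item If $d=3$, then $X$ is a family of cubics in a $\PP^3$-bundle.
\item If $d=2$, then $X$ is a family of surfaces $z^2=f_4(x_0,x_1,x_2)$ in a $\PP(1,1,1,2)$-bundle.
\item If $d=1$, then $X$ is a family of surfaces $z^2=y^3+f_4(x_0,x_1)y+f_6(x_0,x_1)$ in a $\PP(1,1,2,3)$-bundle.
\end{itemize}
Vector bundles on $\PP^1$ split. This applies both to the generators of the algebra and, for $d=4$, to the rank two bundle of quadrics. Thus each variable has an integer twist $e_i$, and each equation has an integer twist $a$. The coefficient of the monomial with exponents $(m_i)$ is a polynomial in $t$ of degree at most $a+\sum e_im_i$.

Smoothness of the total space is an open condition on these polynomials. By (T1), we may assume that they are general. The generic fibre is not contained in a coordinate hyperplane, so $X$ meets the dense torus.

If $d=4$, Proposition~\ref{prop:quadrics} applies. If $d\leq3$, set $x_0=1$. Since $x_0$ has weight one, $a+\sum e_im_i$ is an integral affine function of the other three exponents. Proposition~\ref{prop:prism} applies.
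\end{proof}

\section{Conic bundles}\label{sec:conic}

A conic bundle over $\PP^2$ is given by a rank three vector bundle $E$, a line bundle $L$, and a nowhere vanishing quadratic form
\[
q:Sym^2E\to L.
\]
The threefold $X$ is the zero locus of $q$ in the bundle of lines in $E$. We assume throughout that $X$ is smooth. The discriminant curve $\Delta$ is then reduced and nodal. Analytically locally, $q$ is $diag(1,1,u)$ at a smooth point of $\Delta$ and $diag(1,u,v)$ at a node, for local coordinates $u,v$ \cite{Bea77,Pro}. We write $d=\deg\Delta$. If $d=0$, then $X$ is rational, so we assume $d>0$.

\subsection{Removing the obstructions}
Deformations of $(E,q)$, with $L$ fixed, are controlled by the complex
\[
\mathcal C=\big[\,\mathcal End(E)\longrightarrow Sym^2E^\vee\otimes L\,\big],\qquad
\phi\longmapsto q(\phi\,\cdot,\cdot)+q(\cdot,\phi\,\cdot),
\]
placed in degrees $0$ and $1$. The tangent space is $\mathbb H^1(\mathcal C)$, and obstructions lie in $\mathbb H^2(\mathcal C)$. Let $\mathfrak g$ and $\mathcal T$ be the kernel and cokernel of the differential. There is an exact sequence
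\begin{equation}\label{eq:sequence}
\mathbb H^1(\mathcal C)\to H^0(\mathcal T)\to H^2(\mathfrak g)\to\mathbb H^2(\mathcal C)\to H^1(\mathcal T).
\end{equation}

\begin{lemma}\label{lem:sheaves}
We have $\mathfrak g\cong\bigwedge^2E\otimes L^{-1}$ and $H^1(\mathcal T)=0$.
\end{lemma}

\begin{proof}
Send $x\wedge y$ to $q(y,\cdot)x-q(x,\cdot)y$. The local form $diag(1,1,u)$ shows that this map $\bigwedge^2E\otimes L^{-1}\to\mathfrak g$ is an isomorphism away from the nodes of $\Delta$. Both sheaves are reflexive, so it is an isomorphism everywhere.

The derivative of the determinant gives a map $\mathcal T\to\OO_\Delta(d)$, which is an isomorphism away from the nodes. At a node, the entries $(2,2)$, $(3,3)$ and $(2,3)$ of a symmetric matrix identify $\mathcal T$ with
\[
\OO/(u)\oplus\OO/(v)\oplus\OO/(u,v).
\]
The map is multiplication by $v$, $u$ and $0$ on the three summands. Its kernel has finite length, and its image is $\OO_\Delta(d)$ twisted by the ideal of the nodes. By adjunction, this image is the pushforward of $\omega_{\widetilde\Delta}(3)$ from the normalization $\widetilde\Delta$. Hence $H^1(\mathcal T)=0$.
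\end{proof}

\begin{proposition}\label{prop:neighbour}
There is a smooth conic bundle $(E',q)$, with the same generic fibre and discriminant as $(E,q)$, such that $H^2(\bigwedge^2E'\otimes L^{-1})=0$.
\end{proposition}

\begin{proof}
Put $F=(\det E)^{-1}\otimes L\otimes\OO(-3)$. We will construct $E'$ with $\det E'\cong\det E$. By Serre duality, the required vanishing then reads $H^0(E'\otimes F)=0$.

Choose a smooth curve $\Gamma\subset\PP^2$ transverse to $\Delta$, of degree so large that $H^0(E\otimes F(-\Gamma))=0$. Its preimage $X_\Gamma\subset X$ is a smooth surface, birational to $\Gamma\times\PP^1$ over $\Gamma$. A section of $X_\Gamma\to\Gamma$ is an isotropic line subbundle $I\subset E|_\Gamma$, and there are sections with $-\deg I$ arbitrarily large. Since $X_\Gamma$ is smooth, a section avoids the singular points of the fibres. Thus $q(I,\cdot)$ is nowhere zero.

Let $E_0\subset E$ be the subsheaf of sections whose restriction to $\Gamma$ is orthogonal to $I$. Let $\gamma$ be a local equation of $\Gamma$. \'Etale locally, we can lift a generator of $I$ to an isotropic section $s$ of $E$. Define
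\[
E'=E_0+\OO\cdot s/\gamma\ \subset\ E(\Gamma).
\]
Any other choice is a unit multiple of $s+\gamma z$ for some section $z$, and isotropy forces $z\in E_0$. Hence $E'$ is well defined.

Complete $s$ to a basis $s,s',s''$, in which $s,s'$ is a hyperbolic pair orthogonal to $s''$. Then $s/\gamma,\ \gamma s',\ s''$ is a basis of $E'$ with the same Gram matrix. So $(E',q)$ is locally isomorphic to $(E,q)$, and agrees with it away from $\Gamma$. It defines a smooth conic bundle with the same generic fibre and discriminant. We also obtain $\det E'\cong\det E$ and an exact sequence
\[
0\to E_0\to E'\to I\otimes\OO(\Gamma)\to0.
\]

Take $-\deg I$ large. Then $H^0(I\otimes F(\Gamma))=0$, and it remains to show that $H^0(E_0\otimes F)=0$. Suppose that $\sigma$ is a nonzero section. By the choice of $\Gamma$, its image in $H^0((E\otimes F)|_\Gamma)$ is nonzero. The form $q$ is generically nondegenerate on $\Gamma$. Therefore $q(\sigma,\cdot)$ defines a nonzero section of $\OO_{X_\Gamma}(1)\otimes L\otimes F$, where $\OO_{X_\Gamma}(1)$ is the relative hyperplane bundle. Its zero divisor contains the section given by $I$.

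Fix a polarization of $X_\Gamma$ of the form $\OO_{X_\Gamma}(1)$ twisted by a line bundle on $\Gamma$. The degree of this zero divisor is independent of $I$ and $\sigma$. The degree of the section is $-\deg I$ plus a constant. This is a contradiction when $-\deg I$ is large.
\end{proof}

\subsection{Deforming the discriminant}
Let $R_d$ be the variety of pairs $(\Delta,\alpha)$, where $\Delta\subset\PP^2$ is a smooth curve of degree $d$ and $\alpha$ is a nontrivial $2$-torsion line bundle on it. It is finite \'etale over the space of smooth plane curves.

If a conic bundle has smooth discriminant, the components of its singular fibres form an \'etale double cover of $\Delta$. This cover is the residue of the Brauer class of the generic fibre. Since $Br(\PP^2)=0$, it determines that class \cite{AM}, and hence the generic fibre. If the cover is trivial, then $X$ is rational. Otherwise it defines a point of $R_d$, which determines $X$ up to birational equivalence.

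\begin{proposition}\label{prop:deform}
Let $X$ be a smooth conic bundle over $\PP^2$.
\begin{enumerate}[(i)]
\item Some smooth birational model of $X$ deforms to a conic bundle with smooth discriminant.
\item If $X$ defines a point of $R_d$, then whether $X$ is tautological depends only on the component of $R_d$ containing this point.
\end{enumerate}
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:birational} and~\ref{prop:neighbour}, we may assume that $H^2(\mathfrak g)=0$. By Lemma~\ref{lem:sheaves} and \eqref{eq:sequence}, we have $\mathbb H^2(\mathcal C)=0$, and $\mathbb H^1(\mathcal C)\to H^0(\mathcal T)$ is surjective. The algebraic stack of pairs $(E,q)$ is therefore smooth at our point. Choose a smooth connected chart $U$ around it, over which all the threefolds are smooth.

For (i), take a section of $\mathcal T$ that is nonzero in the summand $\OO/(u,v)$ at every node. Lift it to an arc in $U$ with parameter $\tau$. Near a node, split off a nondegenerate summand of rank one. The remaining form is
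\[
\begin{pmatrix}u+O(\tau)&\tau c+O(\tau^2)\\ \tau c+O(\tau^2)&v+O(\tau)\end{pmatrix},
\]
where $c=c(u,v)$ satisfies $c(0,0)\neq0$. For small $\tau\neq0$, these entries have no common zero near the node. The deformed conic bundle is smooth and has no double lines, so its discriminant is smooth.

For (ii), we have $H^0(\mathcal T)=H^0(\OO_\Delta(d))$, which is the tangent space to the space of plane curves. After shrinking $U$, we obtain a smooth morphism $U\to R_d$. Its image is a dense open subset of a component. Two conic bundles over the same component give two such open subsets, and these meet. So they have birational models that deform to birational threefolds. Now use (T1) and Proposition~\ref{prop:birational}.
\end{proof}

\subsection{One example in each component}

\begin{theorem}\label{thm:conic}
Every smooth conic bundle over $\PP^2$ is tautological.
\end{theorem}

\begin{proof}
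By Proposition~\ref{prop:deform}, it suffices to find a tautological conic bundle over each component of $R_d$. For $d$ odd, put $\theta=\alpha\otimes\OO_\Delta(\frac{d-3}2)$. A conic bundle over a point of $R_d$ is rational if $d\leq4$, or if $d=5$ and $h^0(\theta)$ is even \cite[Theorem 9.1]{Pro}.

Let $d\geq5$. By \cite{Bea86}, the monodromy group of plane curves on $H^1(\Delta;\ZZ/2)$ is the full symplectic group if $d$ is even. If $d$ is odd, it is the orthogonal group of the quadratic form $\alpha\mapsto h^0(\theta)+h^0(\OO_\Delta(\frac{d-3}2))$. By Witt's theorem, $R_d$ is connected for $d$ even, and for $d$ odd its components are distinguished by the parity of $h^0(\theta)$.

Write $d=d_0+d_1+d_2$, with positive integers $d_i$ of the same parity as $d$. Let $(q_{ij})$ be a general symmetric matrix of forms in $x_0,x_1,x_2$, with $\deg q_{ij}=(d_i+d_j)/2$. Symmetric matrices of corank at least two have codimension three. By Bertini's theorem, the equation
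\begin{equation}\label{eq:split}
\sum_{i,j}q_{ij}(x)\,y_iy_j=0
\end{equation}
defines a smooth conic bundle with smooth discriminant of degree $d$.

Set $x_0=y_0=1$ and $t=x_1$. The coefficient of $x_2^{m_0}y_1^{m_1}y_2^{m_2}$ is a general polynomial in $t$ of degree
\[
d_0-m_0+\tfrac12(d_1-d_0)m_1+\tfrac12(d_2-d_0)m_2.
\]
This is an integral affine function, so \eqref{eq:split} is tautological by Proposition~\ref{prop:prism}.

We now compute its double cover. The cokernel in
\[
0\to\bigoplus_i\OO\big(-\tfrac{d+d_i}2\big)\xrightarrow{(q_{ij})}\bigoplus_i\OO\big(-\tfrac{d-d_i}2\big)\to\alpha\to0
\]
is a line bundle on $\Delta$. The adjugate matrix gives an isomorphism $\alpha^{\otimes2}\cong\OO_\Delta$, under which the square of the $i$th generator is the $i$th principal $2\times2$ minor. The two lines of a singular fibre are distinguished by a square root of this minor. Hence $\alpha$ is the line bundle of the double cover. It is nontrivial, because the sequence gives $H^0(\alpha)=0$. For $d$ odd, the same sequence gives
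\[
h^0(\theta)=\sum_ih^0\big(\OO_{\PP^2}(\tfrac{d_i-3}2)\big)=\sum_i\frac{d_i^2-1}8.
\]

For $d\geq6$ even, take $(d_0,d_1,d_2)=(2,2,d-4)$. For $d=5$, the triple $(1,1,3)$ has $h^0(\theta)=1$. For $d\geq7$ odd, take both $(1,1,d-2)$ and $(3,3,d-6)$. Their values of $h^0(\theta)$ differ by $d-6$, which is odd. All components are now accounted for.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Proof of Theorem~\ref{thm:fano}}
We use the classification of smooth Fano threefolds, and the rationality statements collected in \cite{IP}. By (T1), it suffices to treat one member of each deformation family.

Suppose first that the Picard number is one. The following are rational: $\PP^3$, the quadric, the del Pezzo threefolds of degrees $4$ and $5$, and the threefolds of index one and genus $7$, $9$, $10$ and $12$. The cubic and the threefolds of genus $3$, $4$ and $5$ are covered by (T2). A threefold of genus $8$ is birational to a smooth cubic. Corollary~\ref{cor:weighted} covers the hypersurfaces
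\[
X_6\subset\PP(1,1,1,1,3),\qquad X_6\subset\PP(1,1,1,2,3),\qquad X_4\subset\PP(1,1,1,1,2).
\]

The remaining family has genus $6$. Its general member is a quadric section $Q=0$ of the smooth fourfold $W=Gr(2,5)\cap\PP^7$. Take general linear forms $H_1,H_2$, and consider the pencil $H_1H_2=\varepsilon Q$ on $W$. Near $\varepsilon=0$, its total space is singular only along the curve $H_1=H_2=Q=\varepsilon=0$, where it has transversal ordinary double points. Blowing up the divisor $H_1=\varepsilon=0$ makes the family semistable near $0$. The strata of the special fibre are a quintic del Pezzo threefold, the blowup of another along a curve, and a quintic del Pezzo surface. All three are rational, so (T4) applies.

Now suppose that the Picard number is at least two. By Proposition~\ref{prop:birational} and induction, we may assume that $X$ is primitive, that is, not the blowup of a Fano threefold along a curve. By Mori and Mukai \cite{MM}, either $X$ is a conic bundle over $\PP^2$, or it is one of the following:
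\begin{itemize}
\item $(\PP^1)^3$, or a $\PP^1$-bundle over $\PP^1\times\PP^1$;
\item a double cover of $(\PP^1)^3$ branched in tridegree $(2,2,2)$;
\item a divisor of relative degree two in a split $\PP^2$-bundle over $\PP^1\times\PP^1$.
\end{itemize}
Conic bundles over $\PP^2$ are covered by Theorem~\ref{thm:conic}, and the varieties in the first item are rational. In the last two cases, let $t$ be a coordinate on one factor $\PP^1$. The degree in $t$ of the coefficient of a monomial in the other three torus coordinates is an integral affine function of its exponents. So Proposition~\ref{prop:prism} applies to the general member.\qed

\subsection{Proof of Theorem~\ref{thm:main}}
The base of the Mori fibre space is smooth \cite{Mori} and rationally connected, of Picard number at most one. It is therefore a point, $\PP^1$ or $\PP^2$. In the last case the contraction is a conic bundle \cite{Mori}. The three cases are covered by Theorems~\ref{thm:fano}, \ref{thm:dp} and~\ref{thm:conic}. The statement about birational models follows from Proposition~\ref{prop:birational}.\qed

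\section*{Index of notation}

\begin{center}
\begin{tabular}{p{20mm}p{100mm}p{22mm}}
\hline
$Z(A)$ & the zero locus of a general system with supports $A$ & Section~\ref{sec:tropical}\\
$Z^\circ(A)$ & the same locus with its torus factor removed & Section~\ref{sec:tropical}\\
$A^w$ & the supports of the initial system of weight $w$ & Section~\ref{sec:tropical}\\
$\Delta$, $d$ & the discriminant of a conic bundle, and its degree & Section~\ref{sec:conic}\\
$\mathfrak g$, $\mathcal T$ & the cohomology sheaves of the deformation complex $\mathcal C$ & Section~\ref{sec:conic}\\
$R_d$ & smooth plane curves with a connected \'etale double cover & Section~\ref{sec:conic}\\
\hline
\end{tabular}
\end{center}

\end{document}
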